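\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\title[Blow-downs of convex ancient solutions]{Blow-downs of convex ancient solutions to the $\sigma_k$-curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that noncollapsed convex ancient solutions of the scalar curvature flow, and of the flow by $\sigma_k$ for any $k\geq 2$, blow down to shrinking spheres or cylinders. Convex ancient solutions of Type I are shown to be shrinking spheres or cylinders themselves, with no assumption of noncollapsing or uniform parabolicity. For flows by powers of $\sigma_k$ we prove a splitting theorem for blow-downs and classify the complete convex self-shrinkers.
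\end{abstract}

\maketitle

\section{Introduction}

The classification of ancient solutions to a geometric flow usually starts from their shape at large scales. For mean curvature flow this is well understood. Xu-Jia Wang \cite{Wang} showed that a convex ancient solution which sweeps out all of space looks, far in the past, like a shrinking sphere or cylinder; see also \cite{HK} for noncollapsed solutions. The main tools there are Huisken's monotonicity formula and the preservation of curvature pinching. When the speed has homogeneity greater than one, pinching is in general not preserved and the equation degenerates at flat points.

We determine the large-scale shape of convex ancient solutions for the most classical flows of this kind. Let $\sigma_k$ be the $k$-th elementary symmetric function of the principal curvatures $\lambda_1\leq\dots\leq\lambda_n$ of a hypersurface in $\mathbb R^{n+1}$. We consider
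\begin{equation}
\label{eq:flow}
\partial_t X=-F\nu,\qquad F=\sigma_k^\alpha,
\end{equation}
where $\nu$ is the outward normal, and write $\beta=k\alpha$ for the degree of $F$. The case $\alpha=1$ is the \textbf{$\sigma_k$-flow}. It is the scalar curvature flow if $k=2$ and the Gauss curvature flow if $k=n$.

A \textbf{convex ancient solution} is a smooth solution $\{M_t=\partial\Omega_t\}_{t\leq0}$ of \eqref{eq:flow} with $\Omega_t$ open and convex and $\sigma_k>0$. It need not be compact or have bounded curvature. Its \textbf{blow-downs} are the limits of the solutions $a_jM_{a_j^{-1-\beta}t}$ as $a_j\to0$. Following \cite{And12}, \cite{ALM}, we call it \textbf{noncollapsed} if there is a $\kappa>0$ such that each point of $M_t$ is touched by a ball in $\Omega_t$ of radius $\kappa F^{-1/\beta}$. It is of \textbf{Type I} if its second fundamental form satisfies
\[\limsup_{t\to-\infty}\,\sup_{M_t}\rho(t)|A|<\infty,\qquad \rho(t):=\big((1+\beta)|t|\big)^{\frac1{1+\beta}}.\]

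\begin{theorem}
\label{thm:blowdown}
Let $2\leq k\leq n$ and let $\{M_t\}$ be a noncollapsed convex ancient solution of the $\sigma_k$-flow. There is an integer $0\leq m\leq n-k$ such that, for every sequence $a_j\to0$, the solutions $a_jM_{a_j^{-1-k}t}$ subconverge in $C^\infty_{\loc}(\mathbb R^{n+1}\times(-\infty,0))$ to a homothetically shrinking round $\mathbb R^m\times S^{n-m}$.
\end{theorem}

\begin{theorem}
\label{thm:typeI}
Let $2\leq k\leq n$. The only Type I convex ancient solutions of the $\sigma_k$-flow are the shrinking round spheres and cylinders.
\end{theorem}

Theorem \ref{thm:typeI} assumes neither noncollapsing nor uniform parabolicity. A priori, then, a blow-down might contain stationary flat or cylindrical pieces, on which no strong maximum principle is available.

Closed strictly convex solutions of the $\sigma_k$-flow contract to round points. For $k=n$ this is the outcome of work by many authors, completed in \cite{GN} and \cite{BCD}. For $2\leq k\leq n-1$ it was proved very recently by Luo-Wei-Zhang-Zhou \cite{LWZZ}. Their entropy is an integral over a closed strictly convex hypersurface, and is not defined on cylinders. Ancient solutions for speeds of higher degree have been studied under pinching assumptions in the compact case by Risa-Sinestrari \cite{RS}. Chen \cite{Chen} proved growth estimates for powers of the mean curvature, and identified the blow-down of entire convex translators in $\mathbb R^3$. For speeds of degree one, compact Type I convex ancient mean curvature flows were classified by Huisken-Sinestrari \cite{HS}. Lynch \cite{Lynch} removed compactness and also treated uniformly parabolic solutions of a large class of fully nonlinear flows.

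The proofs rest on one growth lemma for positive supersolutions of the rescaled flow. Applied to a component of the normal, it shows that a blow-down which contains a ray contains a line. Applied to the ratio of the harmonic mean curvature to the speed, it shows that all blow-downs have the same number of Euclidean factors. This second application is where $\beta>1$ is used. The remaining factor is then closed and uniformly convex, and the entropy becomes available. In the Type I case, stationary pieces are excluded by a reflection argument.

\subsection{Powers of $\sigma_k$}

Most of the argument applies to all powers $\alpha\geq1$, including powers of the mean curvature. The following statement contains Theorems \ref{thm:blowdown} and \ref{thm:typeI}.

\begin{theorem}
\label{thm:powers}
Let $1\leq k\leq n$, $\alpha\geq1$ and $k\alpha>1$. Let $\{M_t\}$ be a convex ancient solution of \eqref{eq:flow} which is noncollapsed or of Type I. Then every sequence of rescalings with $a_j\to0$ subconverges smoothly. There are $0\leq m\leq n-k$ and $C<\infty$ such that every blow-down is, up to a rotation, of the form $\mathbb R^m\times\Sigma_t$, where $\Sigma_t$ is closed and its principal curvatures lie between $C^{-1}\rho^{-1}$ and $C\rho^{-1}$. In the Type I case $M_t$ is itself the product of $\mathbb R^m$ with a closed solution.

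All of these closed factors are round spheres in each of the following cases:
\[\textup{(i)}\ \alpha=1;\qquad \textup{(ii)}\ n-m=k;\qquad \textup{(iii)}\ k=1,\ n-m=2,\ \alpha\leq5.\]
\end{theorem}

If $M_t$ is noncompact then $m\geq1$. So for noncompact solutions the conclusions of Theorems \ref{thm:blowdown} and \ref{thm:typeI} also hold for every power $\alpha\geq1$ of the scalar curvature in $\mathbb R^4$. They hold for the flow by $H^\alpha$ in $\mathbb R^3$ if $\alpha>1$, and in $\mathbb R^4$ if $1<\alpha\leq5$.

Two things are not proved here. Outside cases (i)--(iii) we do not show that the closed factor is round. We also do not show that the position of the axis $\mathbb R^m$ is independent of the sequence $a_j$. The latter is automatic if $M_t$ is noncompact and $m=1$, since the axis contains the direction of every ray in $\Omega_t$.

For self-similar solutions no restriction of type (i)--(iii) is needed, and neither is any curvature bound.

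\begin{theorem}
\label{thm:shrinkers}
Let $1\leq k\leq n$ and $\alpha\geq1/k$. If the smooth boundary of a convex domain in $\mathbb R^{n+1}$ satisfies $\sigma_k^\alpha=X\cdot\nu>0$, it is a round sphere or cylinder.
\end{theorem}

The closed strictly convex case, which we use, is due to Gao-Li-Ma \cite{GLM} for $k<n$ and Brendle-Choi-Daskalopoulos \cite{BCD} for $k=n$; see \cite{And98} for curves. For mean curvature flow the result goes back to Huisken \cite{Huisken}.

\subsection{Outline}
In Section \ref{sec:interior} we show that the spacetime track of a convex ancient solution is convex. We use this to find a ball of radius comparable to $\rho(t)$ about the origin in $\Omega_t$. In Section \ref{sec:blowdown} we construct the blow-downs and prove that they split. Theorem \ref{thm:powers} is proved in Section \ref{sec:round}, and Theorem \ref{thm:shrinkers} in Section \ref{sec:shrinkers}.

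\section{Interior ball estimates}
\label{sec:interior}

Throughout this section $\{M_t=\partial\Omega_t\}_{t\leq0}$ is a convex ancient solution of \eqref{eq:flow}, translated so that $0\in\Omega_0$. We write $s=X\cdot\nu$.

We use two known facts. First, a smooth closed strictly convex hypersurface, started at time $t_0$, remains smooth and strictly convex until it shrinks to a point \cite{GHL}. At a fixed normal the quantity $(t-t_0)^{\frac\beta{1+\beta}}F$ is nondecreasing \cite{And94}. Equivalently, the support function is a concave function of $(t-t_0)^{\frac1{1+\beta}}$.

Second, extend $F$ to a continuous monotone function on $\mathbb R^n$ by replacing each $\lambda_i$ with $\max\{\lambda_i,0\}$. The resulting level set equation obeys a comparison principle in all of space \cite{IS}, \cite{Giga}. Thus if a family of closed sets is a viscosity subsolution, a family of open sets is a viscosity supersolution, and the former starts inside the latter at positive distance from its boundary, then the inclusion persists. The sets need not be bounded.

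\begin{proposition}
\label{prop:track}
There is an open convex set $\mathcal Q\subset\mathbb R^{n+1}\times\mathbb R$ whose slice at each time $t<0$ is $\Omega_t$. Moreover, for some $c_0=c_0(n,k,\alpha)>0$,
\begin{equation}
\label{eq:future}
B(p,r)\subset\Omega_t,\ t<0\quad\Longrightarrow\quad(p,\,t+c_0r^{1+\beta})\in\mathcal Q.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t_0<0$ and exhaust $\Omega_{t_0}$ by an increasing sequence of smooth strictly convex domains with compact closure in $\Omega_{t_0}$. Let $K^j_t$ be their evolutions, and set
\[\mathcal Q(t_0)=\bigcup_j\{(x,t):t>t_0,\ x\in K^j_t\}.\]
This set is open, and it is convex in the coordinates $(x,(t-t_0)^{\frac1{1+\beta}})$.

For $t_0<t<0$ its slice lies in $\Omega_t$ by the avoidance principle. To get the reverse inclusion, note that $\mathcal Q(t_0)$ is an increasing union of supersolutions, and hence a supersolution. For $0<a<1$ the sets
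\[a\cl\big(\Omega_{t_0+a^{-1-\beta}(t-t_0)}\big)\]
form a solution. Since $\Omega_{t_0}$ is convex and contains a ball about the origin, this solution starts at positive distance from $M_{t_0}$. It therefore remains in $\mathcal Q(t_0)$. Sending $a\to1$ shows that the slice equals $\Omega_t$.

It follows from the avoidance principle that $\mathcal Q(t_0)$ increases as $t_0$ decreases. Let $\mathcal Q$ be the union over all $t_0<0$. Comparison with shrinking spheres gives \eqref{eq:future}.

Finally, take $(x_0,t_0'),(x_1,t_1')\in\mathcal Q$ and a convex combination $(x,t')$ of them. For small $\varepsilon>0$ the points $(x_i,t_i'+\varepsilon)$ lie in $\mathcal Q(t_0)$ for all sufficiently negative $t_0$. Their combination in the above coordinates, with the same weights, is a point $(x,t'')\in\mathcal Q$, and $t''\to t'+\varepsilon$ as $t_0\to-\infty$. Since the slices of $\mathcal Q$ decrease in time, $(x,t')\in\mathcal Q$.
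\end{proof}

At a point $x\in M_t$, $t<0$, the vector $(\nu,F)$ is an outward normal to $\mathcal Q$. Hence
\begin{equation}
\label{eq:harnack}
(y-x)\cdot\nu(x,t)\leq F(x,t)\,(t-t')\qquad\text{for all }(y,t')\in\cl(\mathcal Q).
\end{equation}

\begin{lemma}
\label{lem:noballs}
There is no sequence of balls $B(p_j,r_j)\subset\Omega_{t_j}$, $t_j\leq-1$, such that $|p_j|/r_j$ is bounded and $r_j/\rho(t_j)\to\infty$.
\end{lemma}

\begin{proof}
For such a sequence $r_j\to\infty$, and $t_j':=t_j+c_0r_j^{1+\beta}\geq\frac{c_0}2r_j^{1+\beta}$ for large $j$. Fix $x\in M_{-1}$. Applying \eqref{eq:harnack} with $(y,t')=(p_j,t_j')$ gives
\[\tfrac{c_0}2\,r_j^{1+\beta}\,F(x,-1)\leq|p_j|+|x|.\]
This is impossible, since $F(x,-1)>0$.
\end{proof}

\subsection{The recession cone}

Let $\mathcal C$ be the \textbf{recession cone} of $\Omega_t$, that is, the set of $e$ with $\Omega_t+e\subset\Omega_t$. It is the local Hausdorff limit of $a\Omega_t$ as $a\to0$. Since $\mathcal Q$ is open and convex, $\mathcal C$ does not depend on $t<0$. If $\mathcal C$ contained a ball, the dilates of that ball would violate Lemma \ref{lem:noballs}. This gives the following, which was proved for uniformly parabolic flows of degree one in \cite{Lynch}.

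\begin{corollary}
\label{cor:cone}
The cone $\mathcal C$ has empty interior.
\end{corollary}

If the solution is of Type I, then $F\leq C\rho^{-\beta}$ for all $t$ less than some $T\leq-1$. Integrating along normal trajectories, we obtain
\begin{equation}
\label{eq:envelope}
\Omega_t\subset\Omega_T+B(0,C\rho(t)),\qquad t\leq T.
\end{equation}

The next estimate is all that Section \ref{sec:blowdown} requires of our hypotheses. In the Type I case we use the parabolic reflection method of Chow-Gulliver \cite{CG}, which has been applied to ancient solutions in, for example, \cite{BL}.

\begin{proposition}
\label{prop:ball}
Suppose $\{M_t\}$ is noncollapsed or of Type I. There is a $K<\infty$ such that, for all sufficiently negative $t$,
\begin{equation}
\label{eq:ball}
B(0,\rho/K)\subset\Omega_t,\qquad|A|\leq K\big(\rho^{-1}+F^{1/\beta}\big).
\end{equation}
\end{proposition}

\begin{proof}
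The bound for $|A|$ is immediate in both cases.

Suppose the solution is noncollapsed and $\dist(0,M_{t_j})/\rho(t_j)\to0$ for some $t_j\to-\infty$. Let $x_j$ be a point of $M_{t_j}$ nearest the origin. By \eqref{eq:harnack} with $(y,t')=(0,0)$ we have $F(x_j,t_j)\leq|x_j|/|t_j|$, so $\rho(t_j)^\beta F(x_j,t_j)\to0$. The interior balls of radius $\kappa F^{-1/\beta}$ at the points $x_j$ then contradict Lemma \ref{lem:noballs}.

Now suppose $|A|\leq K_0/\rho$ for $t\leq T$. After splitting off a Euclidean factor we may assume that $\mathcal C$ contains no line. Then
\[U:=\{v:v\cdot e<0\text{ for all }e\in\mathcal C\setminus\{0\}\}\]
is a nonempty open cone whose closure is the polar cone of $\mathcal C$. For $v\in U$, the intersection of $\cl(\Omega_t)$ with any halfspace $\{x\cdot v\geq h\}$ is compact. We claim that if $v\in U$ is a unit vector and $-v\notin\mathcal C$, then
\begin{equation}
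\label{eq:depth}
\sup_{x\in\Omega_t}x\cdot v>\frac{\rho(t)}{2K_0}\qquad\text{for all sufficiently negative }t.
\end{equation}

Suppose this inequality fails at a time $t_1\leq T$, and set $r=\rho(t_1)/K_0$. By Blaschke's rolling theorem for complete convex hypersurfaces \cite{Delgado}, each point of $\Omega_{t_1}$ lies in an open ball $B(p,r)\subset\Omega_{t_1}$. The centre of any such ball satisfies $p\cdot v\leq-r/2$. Let $R_t$ be the mirror image of the compact cap $\cl(\Omega_t)\cap\{x\cdot v\geq-r/2\}$ in the hyperplane $P=\{x\cdot v=-r/2\}$. Reflection does not increase the distance from a point of the cap to any of the centres $p$. Since $\cl(\Omega_{t_1+1})\subset\Omega_{t_1}$, it follows that $R_{t_1+1}\subset\Omega_{t_1}$.

For $t\in[t_1,-1]$ the compact set $R_{t+1}\cap P$ lies in $\cl(\Omega_{t+1})$, so it does not meet $M_t$. The rest of $\partial R_{t+1}$ moves by \eqref{eq:flow}. The avoidance principle therefore gives $R_{t+1}\subset\Omega_t$ on this interval. As $0\in\Omega_0$, we conclude that
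\[-rv\in R_0\subset\Omega_{-1}.\]
Because $-v\notin\mathcal C$, this bounds $r$ from above, and \eqref{eq:depth} follows.

Let $\mathcal K$ be any local Hausdorff limit of the sets $\rho(t)^{-1}\Omega_t$ as $t\to-\infty$, and let $h$ be its support function. By \eqref{eq:envelope} these sets eventually lie in $\Omega_T+B(0,C)$. So for $v\in U$ their intersections with $\{x\cdot v\geq0\}$ are uniformly bounded. Thus $h$ is finite and continuous on $U$, and \eqref{eq:depth} passes to the limit. By Corollary \ref{cor:cone} the condition $-v\notin\mathcal C$ holds on a dense set, so
\[h(v)\geq\frac{|v|}{2K_0}\]
on $U$. The inequality $h(v+\varepsilon v')\leq h(v)+\varepsilon h(v')$, with $v'\in U$, extends this bound to $\cl(U)$. Outside $\cl(U)$ we have $h=\infty$, because $\mathcal C\subset\mathcal K$. Hence $B(0,\frac1{2K_0})\subset\mathcal K$. The sets involved are convex and $\mathcal K$ was an arbitrary limit, so $B(0,\frac\rho{4K_0})\subset\Omega_t$ for all sufficiently negative $t$.
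\end{proof}

\section{Splitting of blow-downs}
\label{sec:blowdown}

In this section $\alpha\geq1$, $\beta>1$, and $\{M_t\}$ is a convex ancient solution satisfying \eqref{eq:ball}. Set $\tau=-\log\rho(t)$ and $\tilde M_\tau=\rho^{-1}M_t$. These hypersurfaces solve
\begin{equation}
\label{eq:rescaled}
\partial_\tau X=X-F\nu,
\end{equation}
and parabolic rescaling of $M_t$ corresponds to translation in $\tau$. Write $\dot F^{ij}=\partial F/\partial A_{ij}$ and
\[\mathcal L=\dot F^{ij}\nabla_i\nabla_j,\qquad\mathcal S=\dot F^{ij}A^2_{ij},\qquad\mathcal T=\dot F^{ij}g_{ij}.\]
For any solution of \eqref{eq:rescaled}, and any $\alpha>0$, the standard evolution equations (see \cite{AMZ}) take the form
\begin{align}
(\partial_\tau-\mathcal L)X&=X+(\beta-1)F\nu,\label{eq:X}\\
(\partial_\tau-\mathcal L)|X|^2&=2|X|^2+2(\beta-1)Fs-2\mathcal T,\label{eq:X2}\\
(\partial_\tau-\mathcal L)\nu&=\mathcal S\nu,\label{eq:nu}\\
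(\partial_\tau-\mathcal L)F&=(\mathcal S-\beta)F,\label{eq:F}\\
(\partial_\tau-\mathcal L)A^i_j&=\ddot F(\nabla^iA,\nabla_jA)+(\mathcal S-1)A^i_j-(\beta-1)F(A^2)^i_j.\label{eq:A}
\end{align}
On a convex hypersurface the Newton-Maclaurin inequalities give
\begin{equation}
\label{eq:S}
\mathcal S=\alpha\sigma_k^{\alpha-1}\big(\sigma_1\sigma_k-(k+1)\sigma_{k+1}\big)\geq\tfrac\beta n\,\sigma_1F\geq cF^{1+\frac1\beta}.
\end{equation}

\begin{lemma}
\label{lem:compact}
There is a $C<\infty$ such that, for all sufficiently negative $\tau$, the hypersurface $\tilde M_\tau$ encloses $B(0,1/C)$, meets $B(0,C)$, and satisfies
\begin{equation}
\label{eq:bounds}
C^{-1}|X|^{-\beta}\leq F\leq C|X|,\qquad\mathcal T\leq C(1+|X|).
\end{equation}
For every sequence $\tau_j\to-\infty$, the solutions $\tilde M_{\tau+\tau_j}$ subconverge in $C^\infty_{\loc}(\mathbb R^{n+1}\times\mathbb R)$.
\end{lemma}

\begin{proof}
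The first two assertions follow from \eqref{eq:ball} and Lemma \ref{lem:noballs}. Consider a point of the unrescaled solution $M_t$. Taking $(y,t')=(0,0)$ in \eqref{eq:harnack} gives $F\leq s/|t|$. Next choose $t'$ with $\rho(t')=2Ks$. We have $t'<t$, since $s\geq\rho(t)/K$. By \eqref{eq:ball} we may take $y=2s\nu$ in \eqref{eq:harnack}, which gives $F\geq s/|t'|=cs^{-\beta}$. Since $s\leq|X|$, the bounds for $F$ follow on rescaling. As $\alpha\geq1$, we also have
\[\mathcal T=\alpha(n-k+1)\sigma_k^{\alpha-1}\sigma_{k-1}\leq C|A|^{\beta-1}\leq C(1+F)\]
on $\tilde M_\tau$.

In any fixed ball, $\tilde M_\tau$ is therefore a radial graph with uniform $C^2$ bounds and bounded velocity. Its principal curvatures lie in a compact subset of $\{\lambda_i\geq0,\ \sigma_k>0\}$. This set is contained in the open G{\aa}rding cone, where $\sigma_k^{1/k}$ is concave and strictly increasing. So the equation is uniformly parabolic, and its level sets in the Hessian variable are convex. Such equations have interior H\"older estimates for second derivatives \cite{And04}. The Schauder estimates then bound all higher derivatives.
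\end{proof}

Let $\mathcal B$ be the set of limits obtained in Lemma \ref{lem:compact}. These are the blow-downs of $M_t$, written in rescaled variables. The set $\mathcal B$ is compact and invariant under translation in $\tau$, and its elements satisfy the estimates of the lemma for all $\tau$. Their unrescaled spacetime tracks are convex, so the recession cone of an element of $\mathcal B$ does not depend on $\tau$.

\subsection{Rays and lines}

We begin with the growth lemma.

\begin{lemma}
\label{lem:growth}
Given $C_0\geq1$ and $q_0>0$, define $L>0$ by $L^2=9C_0^2+8C_0^2/q_0$. Let $\{\Sigma_\tau\}_{\tau\geq0}$ be a convex solution of \eqref{eq:rescaled} which encloses the origin and meets $B(0,C_0)$ at every time. Suppose that in $\cl(B(0,L))$ we have $\mathcal T\leq C_0(1+|X|)$, and that $u$ is a positive smooth function there with
\[(\partial_\tau-\mathcal L)u\geq V\cdot\nabla u+qu.\]
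Assume $|V|\leq C_0$, and that $q$ is continuous, has positive infimum, and satisfies $q\geq q_0$ in $B(0,3C_0)$. Then $u$ is unbounded.
\end{lemma}

\begin{proof}
Let $\zeta=L^2-|X|^2$. Since $(\beta-1)Fs\geq0$, equation \eqref{eq:X2} gives
\[(\partial_\tau-\mathcal L-V\cdot\nabla)\zeta\leq-2|X|^2+4C_0|X|+2C_0.\]
The right-hand side is nonpositive if $|X|\geq3C_0$. If $|X|<3C_0$ it is at most $4C_0^2\leq\frac12q_0\zeta$. In both cases it is at most $\frac12q\zeta$. So with $\delta=\frac12\inf q$, the function $\chi=\varepsilon e^{\delta\tau}\zeta$ satisfies
\[(\partial_\tau-\mathcal L)\chi\leq V\cdot\nabla\chi+q\chi.\]
It vanishes where $|X|=L$, and for small $\varepsilon>0$ it lies below $u$ at $\tau=0$. By the maximum principle $u\geq\chi$ for all $\tau\geq0$. Evaluating in $B(0,C_0)$ gives the claim.
\end{proof}

The first application is a counterpart of \cite[Lemma 2.9]{Wang}.

\begin{proposition}
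\label{prop:ray}
The recession cone of every element of $\mathcal B$ is a linear subspace.
\end{proposition}

\begin{proof}
Suppose the unit vector $e$ lies in the recession cone but $-e$ does not. Then $u=-\nu\cdot e$ is nonnegative, and does not vanish identically on any time slice. The slices are connected, since $\sigma_k>0$. By \eqref{eq:nu} and the strong maximum principle, $u>0$.

By \eqref{eq:S} and \eqref{eq:bounds}, $\mathcal S$ has a positive lower bound in each ball, uniformly in $\tau$. So Lemma \ref{lem:growth} applies with $V=0$ and $q=\mathcal S$. This contradicts $u\leq1$.
\end{proof}

Thus each element of $\mathcal B$ is, after a rotation, a product $\mathbb R^\ell\times\Sigma_\tau$. Here $\Sigma_\tau$ is a closed convex solution of \eqref{eq:rescaled} of dimension $n-\ell\geq k$.

We recall the constant rank theorem of Bian-Guan \cite{BG}. If $F$ is elliptic and $B\mapsto F(B^{-1})$ is convex on positive definite matrices, then a smooth closed convex solution of $\partial_tX=-F\nu$ is strictly convex after its initial time. Our speeds qualify for every $\alpha>0$, because $\sigma_k(B^{-1})^{-1/k}$ is concave. Hence each $\Sigma_\tau$ is strictly convex. So far, however, $\ell$ may vary over $\mathcal B$, and $\Sigma_\tau$ may degenerate as $\tau\to\pm\infty$.

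\subsection{The number of Euclidean factors}

For the second application we need a supersolution which detects small principal curvatures. The quantity $F\tr(A^{-1})$ used below appears in \cite{BCD} and \cite{LWZZ}.

\begin{lemma}
\label{lem:theta}
Let $\Sigma_\tau$ be a strictly convex solution of \eqref{eq:rescaled} of dimension $d>k$. Set $\theta=1/\tr(A^{-1})$ and $u=\theta/F$. Then
\[(\partial_\tau-\mathcal L)u\geq2\dot F^{ij}\nabla_i\log F\,\nabla_ju+(\beta-1)(1-dF\theta)u.\]
\end{lemma}

\begin{proof}
Work in an orthonormal frame in which $B=A^{-1}$ is diagonal with entries $r_i$. Put $\hat F(B)=F(B^{-1})$ and $T_{lij}=-r_lr_ir_j\nabla_lA_{ij}$, and let $T_l$ be the matrix $(T_{lij})_{ij}$. By the Codazzi equations $T$ is totally symmetric, and
\[Q:=\sum_lD^2\hat F(T_l,T_l)=\sum_lr_l^2\,\ddot F(\nabla_lA,\nabla_lA)+2\sum_{i,j,l}\dot F^{ii}r_l^2r_j(\nabla_iA_{lj})^2.\]
Hence \eqref{eq:A} gives
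\[(\partial_\tau-\mathcal L)\tr B=-(\mathcal S-1)\tr B+d(\beta-1)F-Q.\]

The Codazzi inequality of Luo-Wei-Zhang-Zhou \cite[Proposition 3.1]{LWZZ} states that, if $\alpha=1$ and $1\leq k<d$, every totally symmetric $T$ satisfies
\[\sum_lD^2\hat F(T_l,T_l)\geq-\frac2{\tr B}\,\frac{\partial\hat F}{\partial B_{ij}}\,\tr T_i\,\tr T_j.\]
This inequality is preserved when $\hat F$ is composed with an increasing convex function, so it holds for all $\alpha\geq1$. We have $\partial\hat F/\partial B_{ii}=-\dot F^{ii}r_i^{-2}$ and $\tr T_i=r_i\nabla_i\tr B$. Therefore
\[Q\geq2\theta\,\dot F^{ij}\nabla_i\tr B\,\nabla_j\tr B.\]
It follows that
\begin{align*}
(\partial_\tau-\mathcal L)\theta&=-\theta^2(\partial_\tau-\mathcal L)\tr B-2\theta^3\dot F^{ij}\nabla_i\tr B\,\nabla_j\tr B\\
&\geq(\mathcal S-1)\theta-d(\beta-1)F\theta^2.
\end{align*}
Combining this with \eqref{eq:F} proves the lemma.
\end{proof}

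\begin{proposition}
\label{prop:rank}
There are $0\leq m\leq n-k$ and $C<\infty$ such that every element of $\mathcal B$ is, after a rotation, of the form $\mathbb R^m\times\Sigma_\tau$, where $\Sigma_\tau$ is closed and has principal curvatures in $[C^{-1},C]$.
\end{proposition}

\begin{proof}
Let $m$ be the largest dimension of the recession cone of an element of $\mathcal B$, and let $\mathcal B_m$ be the set of elements which attain it. This set is compact and invariant under translation in $\tau$. So the set $\mathcal A$ of time slices of its elements is compact.

The closed factors of the hypersurfaces in $\mathcal A$ are uniformly bounded. Otherwise some limit would enclose an $m$-dimensional subspace and a ray orthogonal to it. By Proposition \ref{prop:ray} this contradicts the maximality of $m$. Hence on the hypersurfaces in $\mathcal A$ the quantities $F$, $1/F$, $\mathcal T$ and $|\nabla F|$ are bounded globally. Choose $C_0$ larger than the constant in Lemma \ref{lem:compact}, and such that the vector field
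\[V^j=2\dot F^{ij}\nabla_i\log F\]
satisfies $|V|\leq C_0-1$ on every hypersurface in $\mathcal A$. Let $q_0=\frac12(\beta-1)$, and let $L$ be as in Lemma \ref{lem:growth}.

We claim that $\mathcal B=\mathcal B_m$. Suppose not, so that $m\geq1$. Fix a metric which induces local Hausdorff convergence, and let $\delta(\cdot)$ be the distance from $\mathcal A$. On $\mathcal A$ we have $\lambda_m\equiv0$. Since $\mathcal B$ is compact in $C^\infty_{\loc}$, for all small $\varepsilon>0$ any slice $N_\tau$ of an element of $\mathcal B$ with $\delta(N_\tau)\leq\varepsilon$ satisfies
\begin{equation}
\label{eq:near}
|V|\leq C_0,\qquad nF\lambda_m\leq\tfrac12\qquad\text{in }\cl(B(0,L)).
\end{equation}
By assumption we may also take $\varepsilon$ so small that
\[\liminf_{\tau\to-\infty}\delta(\tilde M_\tau)=0<\varepsilon<\limsup_{\tau\to-\infty}\delta(\tilde M_\tau).\]
By continuity there are times $\tau_j<\tau_j'\to-\infty$ such that
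\[\delta(\tilde M_{\tau_j})=\varepsilon,\qquad\delta(\tilde M_{\tau_j'})\to0,\qquad\delta(\tilde M_\tau)\leq\varepsilon\ \text{ for }\tau\in[\tau_j,\tau_j'].\]

Let $\{N_\tau\}\in\mathcal B$ be a subsequential limit of $\tilde M_{\tau+\tau_j}$. Since $\delta(N_0)=\varepsilon$, it does not belong to $\mathcal B_m$. Its recession cone is independent of $\tau$, so none of its slices lies in $\mathcal A$. This forces $\tau_j'-\tau_j\to\infty$ along the subsequence. Hence \eqref{eq:near} holds on $N_\tau$ for every $\tau\geq0$.

Write $N_\tau=\mathbb R^\ell\times\Sigma_\tau$ with $\ell<m$. The factor $\Sigma_\tau$ is closed and strictly convex, of dimension $d=n-\ell>k$. On it we have $\theta\leq\lambda_{\ell+1}(N_\tau)\leq\lambda_m(N_\tau)$. By \eqref{eq:near} and Lemma \ref{lem:theta}, the function $u=\theta/F$ satisfies
\[(\partial_\tau-\mathcal L)u\geq V\cdot\nabla u+q_0u\]
in $\cl(B(0,L))$ for $\tau\geq0$. Lemma \ref{lem:growth} shows that $u$ is unbounded there. But $u\leq\frac1{2n}F^{-2}$ by \eqref{eq:near}, and this is bounded by \eqref{eq:bounds}. The contradiction proves that $\mathcal B=\mathcal B_m$.

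The closed factors now form a smoothly compact family of strictly convex hypersurfaces. This gives the bounds on their principal curvatures.
\end{proof}

\section{The closed factor}
\label{sec:round}

Once the closed factor is known to be uniformly convex, it can be identified using existing results for closed hypersurfaces.

\begin{lemma}
\label{lem:round}
Let $\alpha\geq1$ and $\beta>1$. Let $\Sigma_t$ be a closed strictly convex ancient solution of \eqref{eq:flow}, of dimension $d\geq k$, whose principal curvatures lie between $C^{-1}\rho^{-1}$ and $C\rho^{-1}$ for all sufficiently negative $t$. Suppose that $\alpha=1$, or $d=k$, or that $k=1$, $d=2$ and $\alpha\leq5$. Then $\Sigma_t$ is a shrinking sphere.
\end{lemma}

\begin{proof}
In the first two cases we use the following facts.
\begin{itemize}
\item Every closed strictly convex solution contracts to a round point.
\item There is an entropy $\mathcal E$ on closed strictly convex hypersurfaces which is continuous under smooth convergence, invariant under translations and dilations, nonincreasing along the flow, and minimised precisely by spheres.
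\end{itemize}
For $\alpha=1$ and $2\leq k\leq d-1$ these are proved in \cite{LWZZ}, where $\mathcal E$ is a constant multiple of
\[\int_\Sigma\sigma_k^{\frac{d-1}{k-1}}\,\tr(A^{-1})^{\frac{d-k}{k-1}}\,d\mu.\]
For $d=k$, we take $\mathcal E$ to be the entropy of Guan-Ni \cite{GN} and Andrews-Guan-Ni \cite{AGN}, evaluated after normalising the enclosed volume. Convergence to a round point follows from these papers and \cite{BCD}, or from \cite{And98} when $d=1$.

The solution $\Sigma_t$ is of Type I, so by Proposition \ref{prop:ball} and Lemma \ref{lem:compact} it has a blow-down. The curvature bounds imply that this blow-down is closed and strictly convex. By monotonicity its entropy is constant and equal to $\lim_{t\to-\infty}\mathcal E(\Sigma_t)$. Since the blow-down contracts to a round point, this constant is the minimum of $\mathcal E$. Using monotonicity again, $\Sigma_t$ minimises $\mathcal E$ at every time, and so is a sphere.

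In the last case, Schulze and Schn\"urer \cite[Appendix]{Schulze} proved that
\[\max_{\Sigma_t}\frac{(\lambda_1+\lambda_2)^{2\alpha}(\lambda_1-\lambda_2)^2}{(\lambda_1\lambda_2)^2}\]
is nonincreasing. This quantity is $O(\rho^{2-2\alpha})$, so it tends to zero as $t\to-\infty$. It therefore vanishes identically, and $\Sigma_t$ is totally umbilic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
By Proposition \ref{prop:ball} the results of Section \ref{sec:blowdown} apply. The assertions about blow-downs follow from Lemma \ref{lem:compact}, Proposition \ref{prop:rank} and Lemma \ref{lem:round}.

Suppose now that $M_t$ is of Type I. As in \cite{Lynch}, we use the displacement bound to identify the Euclidean factor of a blow-down with the recession cone $\mathcal C$ of $\Omega_t$. Let $\mathcal K$ be a limit of the sets $\rho(t)^{-1}\Omega_t$ as $t\to-\infty$. Each of these sets contains $\mathcal C$, so \eqref{eq:envelope} gives
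\[\mathcal C\subset\mathcal K\subset\mathcal C+\cl(B(0,C)).\]
Thus $\mathcal C$ is the recession cone of $\mathcal K$. By Proposition \ref{prop:rank} it is a subspace of dimension $m$.

It follows that $M_t=\mathcal C\times\Sigma_t$, where $\Sigma_t\subset\mathcal C^\perp$ bounds a convex domain with trivial recession cone. So $\Sigma_t$ is closed, and it is strictly convex by \cite{BG}. All limits of $\rho^{-1}\Sigma_t$ as $t\to-\infty$ are among the closed factors of Proposition \ref{prop:rank}. The principal curvatures of $\Sigma_t$ are therefore comparable to $\rho^{-1}$ for sufficiently negative $t$. In cases (i)--(iii), Lemma \ref{lem:round} shows that $\Sigma_t$ is a shrinking sphere.
\end{proof}

\section{Self-shrinkers}
\label{sec:shrinkers}

For a stationary solution of \eqref{eq:rescaled}, the cutoff function in Lemma \ref{lem:growth} can be replaced by a linear function. This removes the need for any bound on $\mathcal T$.

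\begin{proof}[Proof of Theorem \ref{thm:shrinkers}]
Let $M=\partial\Omega$ satisfy $F=s>0$. Then $0\in\Omega$, so $F\geq\dist(0,M)>0$. By \eqref{eq:S} there is a $c>0$ such that $\mathcal S\geq cF$. After splitting off a Euclidean factor we may assume that the recession cone $\mathcal C$ contains no line. We claim that $\mathcal C=\{0\}$.

Suppose not. The convex hull of the unit vectors in $\mathcal C$ is compact and does not contain the origin. Let $e$ be its point of least norm. Then $e\in\mathcal C$, and $e\cdot e'>0$ for every nonzero $e'\in\mathcal C$. So the function $z=X\cdot e$ has compact sublevel sets in $M$.

Set $u=-\nu\cdot e$ and $\mathcal L_0=\mathcal L-X^\top\cdot\nabla$. On $M$ the velocity in \eqref{eq:rescaled} is $X^\top$, so \eqref{eq:X} and \eqref{eq:nu} become
\[\mathcal L_0z=-z+(\beta-1)Fu,\qquad\mathcal L_0u=-\mathcal Su.\]
Since $e\in\mathcal C$ and $-e\notin\mathcal C$, the strong maximum principle gives $u>0$. For each $\varepsilon>0$ the function $u+\varepsilon z$ attains its minimum. If $\varepsilon(\beta-1)\leq c/2$, then at the minimum
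\[0\leq\mathcal L_0(u+\varepsilon z)\leq-\tfrac c2Fu-\varepsilon z.\]
So this point lies in the compact set $M\cap\{z\leq0\}$, and there $\frac c2Fu\leq\varepsilon|z|$. On this set $Fu$ has a positive lower bound and $z$ is bounded. Sending $\varepsilon\to0$ gives a contradiction.

Hence $M$ is closed. It generates a self-similar solution of \eqref{eq:flow}, so it is strictly convex by \cite{BG}. Closed strictly convex solutions of $\sigma_k^\alpha=X\cdot\nu$ with $\alpha\geq1/k$ are round spheres. This is \cite{GLM} if $k<\dim M$, and \cite{BCD} or \cite{And98} if $k=\dim M$.
\end{proof}

\end{document}
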